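\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\As}[1]{\textbf{(#1)}}

\begin{document}

\begin{frontmatter}
\title{Fluctuations and entanglement of partially observed Fermi random point fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the leading term of the entanglement entropy of a Fermi sea on $\Z^d$ with a regular Fermi surface is unchanged when the occupation number of each site is measured independently with any fixed probability less than one. The same holds for every imperfect measurement of the occupation numbers, in every dimension and for all R\'enyi entropies. To this end we show, for an arbitrary Fermi sea, that the outcomes explain a vanishing fraction of the number variance of a large region. We also show that the explained variance controls the change in the entanglement spectrum.
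\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s:1}

Let $\Omega$ be a Borel subset of $\T^d=(\R/2\pi\Z)^d$, and let $dk$ be the Haar probability measure on $\T^d$. The Fermi random point field with Fermi sea $\Omega$ is the random subset $X$ of $\Z^d$ such that
\begin{align}\label{:11}
\PP(B\subset X)=\det[K_{xy}]_{x,y\in B},\qquad
K_{xy}=\int_\Omega e^{\mathrm{i}k\cdot(x-y)}dk
\end{align}
for all finite $B$. The operator $K$ is an orthogonal projection on $\ell^2(\Z^d)$. If $d=1$ and $\Omega$ is an arc, then $K$ is the discrete sine kernel.

The field $X$ gives the positions of free fermions in their ground state. For a finite set $A$, let $K_A=[K_{xy}]_{x,y\in A}$ and $N_A=|X\cap A|$. The number variance and the entanglement entropies of $A$ are
\begin{align}\label{:12}
V(A)=\Var N_A=\tr K_A(1-K_A),\qquad S_\alpha(K_A)=\tr h_\alpha(K_A).
\end{align}
Here $h_\alpha(\lambda)=(1-\alpha)^{-1}\log\{\lambda^\alpha+(1-\lambda)^\alpha\}$, and the limit $h_1(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$ gives the von Neumann entropy. If the boundary of $\Omega$ is regular and $A$ is a regular region of diameter $L$, these quantities have order $L^{d-1}\log L$. For example, $S_1\sim\frac13\log L$ for the discrete sine kernel and an interval \cite{JK}. The logarithmic factor in higher dimensions was found by Wolf \cite{W} and by Gioev and Klich \cite{GK}. The latter related its coefficient to a conjecture of Widom, and Leschke, Sobolev and Spitzer \cite{LSS} proved the resulting formula in the continuum.

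Suppose now that each site is inspected independently with probability $1-\delta$, and that we learn whether it is occupied. The conditional law of $X$ is determinantal, with a random kernel $K^O$ that depends on the outcomes $O$. This kernel describes the quantum state after the measurement. Inspected sites are no longer entangled with anything, so all entropies vanish if $\delta=0$. The problem we consider is how the leading term of the entropy depends on $\delta$, and in particular whether the logarithmic factor disappears at some threshold. We prove that, for every $\delta>0$,
\begin{align}\label{:13}
S_\alpha(K_A^O)/S_\alpha(K_A)\longrightarrow1\qquad(L\to\infty).
\end{align}
Thus the uninspected sites, however low their density, carry all of the leading entanglement. We obtain \eqref{:13} also for noisy measurements of any finite strength.

\bigskip

The effect of one round of measurements on a gapless ground state has been much studied in physics, mainly in one dimension. Garratt, Weinstein and Altman \cite{GWA} treated density measurements of Luttinger liquids by the renormalization group. Their analysis predicts that, for free fermions and after averaging over the outcomes, weak measurements are irrelevant at large distances. For a prescribed pattern of outcomes, on the other hand, the coefficient of $\log L$ is found to vary with the strength of the measurement \cite{SYJ}. For the critical Ising chain, Yang, Mao and Jian \cite{YMJ} observed numerically that the averaged coefficient appears not to depend on the strength. These works suggest \eqref{:13} for weak measurements when $d=1$. We know of no earlier proof of \eqref{:13}, in any dimension or at any positive strength.

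In probability theory, the rank-one formula for conditioning at one site is due to Shirai and Takahashi \cite{ST} and Lyons \cite{L}. Bufetov, Qiu and Shamov \cite{BQS} established the martingale property of conditional kernels. Claeys and Glesner \cite{CG} studied determinantal fields conditioned on a randomly thinned configuration. We use the first two of these tools. We also reveal the sites in a random order, as in the localization schemes of Chen and Eldan \cite{CE}.

The mechanism behind \eqref{:13} is as follows. Most of $V(A)$ comes from sites far from the boundary of $A$, each of which is only weakly correlated with the other side. Measuring such a site hands its correlation to the unmeasured sites, and the loss is quadratic in that correlation. The main task is to show that repeated transfers do not concentrate the correlation on rare sites.

\bigskip

The plan of the paper is the following. Section~\ref{s:2} defines the conditional kernels and states Theorems~\ref{l:21}--\ref{l:25}. Section~\ref{s:3} derives Theorems~\ref{l:21} and~\ref{l:22} from Theorems~\ref{l:23} and~\ref{l:24}. Section~\ref{s:4} shows that an uninspected site is rarely close to being determined. This is used in Section~\ref{s:5} to prove Theorem~\ref{l:23}. Section~\ref{s:6} contains the proofs of Theorems~\ref{l:24} and~\ref{l:25}, and Section~\ref{s:7} gives two estimates for the unconditioned kernel.

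\section{Set up and main results}\label{s:2}

We write $n_x=1_X(x)$. A measurement is a pair of probability measures $Q_0,Q_1$ on a standard Borel space, with densities $q_0,q_1$ relative to a common measure. Given $X$, the outcomes $O=(O_x)_{x\in\Z^d}$ are independent, and $O_x$ has law $Q_{n_x}$. We use the following conditions.

\medskip
\noindent\As{A.1} $0<|\Omega|<1$.

\noindent\As{A.2} $Q_0$ and $Q_1$ are not mutually singular.

\noindent\As{A.3} There is a $C$ such that, for each $R\in\N$, the boundary $\partial\Omega$ meets at most $CR^{d-1}$ of the $R^d$ cubes of side $2\pi/R$ that tile $\T^d$.
\medskip

The inspection in Section~\ref{s:1} is the case in which $O_x=n_x$ with probability $1-\delta$ and $O_x$ is blank otherwise. Condition \As{A.2} also covers Gaussian noise of any positive variance, and detectors that miss a particle with positive probability. Condition \As{A.3} holds if $\partial\Omega$ is contained in finitely many compact Lipschitz hypersurfaces.

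We next define the conditional kernel. Let $K$ be any orthogonal projection and let $y$ be a site. Put $p=K_{yy}$, $v=p(1-p)$, and
\[
p'=\frac{p\,q_1(O_y)}{p\,q_1(O_y)+(1-p)q_0(O_y)},\qquad v'=p'(1-p'),\qquad \xi=p'-p .
\]
If $v=0$, set $K'=K$. Otherwise, let $K'$ be the Hermitian kernel with
\begin{align}\label{:20}
K'_{yy}=p',\quad K'_{xy}=\sqrt{v'/v}\,K_{xy},\quad
K'_{xz}=K_{xz}-\frac{\xi}{v}K_{xy}K_{yz}\quad(x,z\ne y).
\end{align}

Questions about a finite set $U$ of sites can be treated in finite dimensions. Indeed, let $E$ be the disjoint union of $U$ and a copy of $U$. The matrix
\begin{align}\label{:20b}
\begin{pmatrix}K_U&\sqrt{K_U(1-K_U)}\\ \sqrt{K_U(1-K_U)}&1-K_U\end{pmatrix}
\end{align}
is a projection on $\ell^2(E)$, and its determinantal field has the same law on $U$ as $X$. For $y\in U$, the rule \eqref{:20} computes $K'_U$ from $K_U$ and $O_y$ alone. We call \eqref{:20b} the finite model over $U$ and denote it by $K$ again.

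In a finite model, suppose $v>0$. The range of $K$ is the orthogonal sum of a space of vectors vanishing at $y$ and the line through $\sqrt p\,e_y+\sqrt{1-p}\,u$. Here $u=(K_{xy}/\sqrt v)_{x\ne y}$ is a unit vector. The rule \eqref{:20} replaces $p$ by $p'$ in this description, so $K'$ is a projection. The Slater determinant of the range is multiplied by $\sqrt{q_{n_y}(O_y)}$ and then normalized. This is the usual rule for a quantum measurement. It follows that the updates at different sites commute, and that $K'$ is a kernel of the conditional law. In particular, $\xi$ has mean zero given the earlier outcomes.

Let $K^W$ be the result of the updates at all sites of a finite set $W$. By \eqref{:20}, $K_A^W$ is a bounded martingale along any increasing sequence of sets $W\supset A$. We define $K_A^O$ as its limit along the cubes $W=[-m,m]^d\cap\Z^d$. Given $O$, the field $X\cap A$ is determinantal with kernel $K_A^O$.

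We fix a bounded Lipschitz domain $\Lambda\subset\R^d$ and put $A_L=L\Lambda\cap\Z^d$.

\begin{thm}\label{l:21}
Let $d\ge1$, and assume \As{A.1}--\As{A.3}. Then, for each $0<\alpha<\infty$,
\begin{align}\label{:21}
\lim_{L\to\infty}\E\left|\frac{S_\alpha(K^O_{A_L})}{S_\alpha(K_{A_L})}-1\right|=0 .
\end{align}
\end{thm}

The next result requires no regularity of the Fermi sea.

\begin{thm}\label{l:22}
Let $d\ge1$, and assume \As{A.1} and \As{A.2}.\\
\thetag{1} For each $F\in C^2([0,1])$ with $F(0)=F(1)=0$,
\begin{align}\label{:22}
\E\,\bigl|\tr F(K^O_{A_L})-\tr F(K_{A_L})\bigr|=o(V(A_L)).
\end{align}
In particular, $\Var(N_{A_L}\,|\,O)/\Var N_{A_L}\to1$ in $L^1$.\\
\thetag{2} The total variation distance between the conditional law of $N_{A_L}$ given $O$ and the law of $N_{A_L}$ tends to zero in probability.
\end{thm}

\begin{rem}
\thetag{1} For the discrete sine kernel and an interval of length $L$, Theorem~\ref{l:21} and \cite{JK} show that the von Neumann entropy after the measurement is $(\frac13+o(1))\log L$ in probability.\\
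\thetag{2} Condition \As{A.2} is necessary. If it fails, then $O$ determines $X$, and all entropies of $K_A^O$ vanish.\\
\thetag{3} The conclusions fail for general projections. Group the sites into pairs, each holding one particle in an equal superposition, and let $A$ separate many pairs. The inspection in Section~\ref{s:1} then multiplies the expected entropy by $\delta^2$.\\
\thetag{4} Our estimates are not uniform as $\delta\to0$. They do not decide whether these fields are number rigid, a question raised in \cite{GhK} for their continuous counterparts.
\end{rem}

Both theorems rest on the \emph{explained variance}
\begin{align}\label{:23z}
\LL(A)=\Var\bigl(\E[N_A\,|\,O]\bigr).
\end{align}
Let $\partial A$ be the set of nearest-neighbor edges with exactly one end in $A$.

\begin{thm}\label{l:23}
Assume \As{A.1} and \As{A.2}. For each $\epsilon>0$ there is a constant $C=C(\epsilon,\Omega,Q_0,Q_1)$ such that, for all finite $A\subset\Z^d$,
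\begin{align}\label{:23}
\LL(A)\le\epsilon V(A)+C|\partial A| .
\end{align}
\end{thm}

\begin{thm}\label{l:24}
Let $K$ be any orthogonal projection on $\ell^2(\Z^d)$, let $(Q_0,Q_1)$ be any measurement, and let $A$ be finite. Let $F\in C([0,1])$ satisfy $F(0)=F(1)=0$.\\
\thetag{1} If $F\in C^2([0,1])$, then
\begin{align}\label{:24}
\E\,\bigl|\tr F(K^O_A)-\tr F(K_A)\bigr|
\le\tfrac12\|F''\|_\infty\LL(A)+\|F'\|_\infty\sqrt{\LL(A)} .
\end{align}
\thetag{2} If $F$ is concave, then $\E\tr F(K_A^O)\le\tr F(K_A)$.
\end{thm}

When the likelihood ratio is bounded, there is a quantitative version of Theorem~\ref{l:23} that does not need translation invariance. We say that two sites are \emph{opposite} if exactly one of them belongs to $A$, and we set
\begin{align}\label{:25z}
w_x=\sum_{z\text{ opposite to }x}|K_{xz}|^2 .
\end{align}
Note that $\sum_xw_x=2V(A)$.

\begin{thm}\label{l:25}
Let $K$ be any orthogonal projection on $\ell^2(\Z^d)$. Suppose that $\kappa^{-1}Q_0\le Q_1\le\kappa Q_0$ for some $\kappa\ge1$. Then $\LL(A)\le C(\kappa)\sum_xw_x^2$ for all finite $A$.
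\end{thm}

\begin{rem}
For the discrete sine kernel and an interval, $w_x$ is at most a constant divided by the distance from $x$ to the nearest opposite site. For the measurements in Theorem~\ref{l:25}, the left-hand side of \eqref{:22} is therefore bounded in $L$.
\end{rem}

\section{Proof of Theorems \ref{l:21} and \ref{l:22}}\label{s:3}

In this section we take Theorems~\ref{l:23} and~\ref{l:24} for granted. We also need two estimates for the unconditioned kernel. Estimates of the first kind appear in \cite{FHM,W}, and estimates of the second kind appear in \cite{So} for the continuum. We prove the versions we need in Section~\ref{s:7}.

\begin{lem}\label{l:31}
Assume \As{A.1}. There are positive constants $c$ and $C_\gamma$ such that the following hold for all large $L$.\\
\thetag{1} $V(A_L)\ge cL^{d-1}\log L$.\\
\thetag{2} If \As{A.3} holds and $0<\gamma\le1/2$, then
\[
\tr\{K_{A_L}(1-K_{A_L})\}^\gamma\le C_\gamma L^{d-1}\log L .
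\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{l:22}]
Since $|\partial A_L|=O(L^{d-1})$, Lemma~\ref{l:31}~\thetag{1} and Theorem~\ref{l:23} give
\begin{align}\label{:32}
V(A_L)\to\infty,\qquad \LL(A_L)=o(V(A_L)).
\end{align}
Hence \eqref{:22} follows from \eqref{:24}. The choice $F(\lambda)=\lambda(1-\lambda)$ gives the statement on the conditional variance.

Under both laws in \thetag{2}, $N_{A_L}$ is distributed as a sum of independent Bernoulli variables \cite{HKPV}. Any such sum $N$, with mean $a$ and variance $\sigma^2>0$, satisfies
\[
\sup_j\bigl|\sigma\PP(N=j)-(2\pi)^{-1/2}e^{-(j-a)^2/2\sigma^2}\bigr|\le C/\sigma
\]
with an absolute constant $C$ (see \cite{P}). By \eqref{:32} and \thetag{1}, the two means differ by $o(V(A_L)^{1/2})$ and the ratio of the two variances tends to one, both in probability. We apply the displayed estimate within a fixed number of standard deviations of the mean, and Chebyshev's inequality outside that range. This yields \thetag{2}.
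\end{proof}

\begin{proof}[Proof of Theorem~\ref{l:21}]
Choose $0<\gamma<\min\{\alpha,1/2\}$ and put $G(\lambda)=\{\lambda(1-\lambda)\}^\gamma$. The ratio $h_\alpha/G$ is continuous on $(0,1)$ and tends to zero at both ends. For each $\epsilon>0$ there is therefore an $F\in C_0^\infty((0,1))$ with $|h_\alpha-F|\le\epsilon G$. Since $G$ is concave, Theorem~\ref{l:24}~\thetag{2} and \eqref{:22} give
\[
\E\,\bigl|S_\alpha(K^O_{A_L})-S_\alpha(K_{A_L})\bigr|\le2\epsilon\tr G(K_{A_L})+o(V(A_L)).
\]
By Lemma~\ref{l:31}, $\tr G(K_{A_L})=O(V(A_L))$. Moreover $h_\alpha(\lambda)\ge c_\alpha\lambda(1-\lambda)$ for some $c_\alpha>0$, so $S_\alpha(K_{A_L})\ge c_\alpha V(A_L)$. Letting $L\to\infty$ and then $\epsilon\to0$, we obtain \eqref{:21}.
\end{proof}

\section{Non-degeneracy of conditional variances}\label{s:4}

We show that the state of an uninspected site is rarely close to being determined by the inspected ones. The reason is that neither the range of $K$ nor its orthogonal complement contains a non-zero vector of finite support.

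\begin{lem}\label{l:41}
Assume \As{A.1} and let $0<\delta<1$. There is a function $\vartheta$, depending only on $\Omega$ and $\delta$, such that $\lim_{\eta\downarrow0}\vartheta(\eta)=0$ and the following holds. Let $y\in\Z^d$ and let $W$ be finite. Let $S\subset W\setminus\{y\}$ be independent of $X$ and contain the sites independently, each with probability at most $1-\delta$. Then $p=\PP(n_y=1\,|\,S,X\cap S)$ satisfies
\begin{align}\label{:41}
\PP(p(1-p)<\eta)\le\vartheta(\eta).
\end{align}
\end{lem}

\begin{proof}
By translation invariance we may take $y=0$. If $p(1-p)<\eta$, then $p<2\eta$ or $1-p<2\eta$. The complement of $X$ is the Fermi random point field of $\T^d\setminus\Omega$. It is therefore enough to bound $\PP(1-p<2\eta)$.

For each finite $B$, the vectors $Ke_z$, $z\notin B$, span a dense subspace of the range of $K$. Indeed, a vector in the range that is orthogonal to all of them is supported in $B$. Its Fourier transform is a trigonometric polynomial that vanishes almost everywhere on $\T^d\setminus\Omega$, so the vector is zero.

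Fix $m\in\N$. By the preceding paragraph, we can successively choose disjoint finite sets $B_1,\dots,B_m\subset\Z^d\setminus\{0\}$ and vectors $\chi_i$ supported in $B_i$ such that
\begin{align}\label{:42}
\|K\phi_i\|\le1/m,\qquad \phi_i=e_0+\chi_i .
\end{align}
Put $B=\bigcup_iB_i$ and $a=(2+2\max_i\|\chi_i\|_1)^{-1}$. These depend only on $\Omega$ and $m$.

We pass to the finite model over $W\cup B\cup\{0\}$. The bound \eqref{:42} is preserved, because $\|K\phi_i\|^2=\langle\phi_i,K\phi_i\rangle$. Let $u_1,\dots,u_N$ be an orthonormal basis of the range of $K$. For a set $Y=\{x_1,\dots,x_{N-1}\}$, listed in a fixed order, let $D(Y;z)=\det[u_i(x_j)]_{i,j\le N}$ with $x_N=z$. For $z\notin Y$ we have $\PP(X=Y\cup\{z\})=|D(Y;z)|^2$, and for $z\in Y$ we have $D(Y;z)=0$. On the event $\{n_0=1\}$ define
\[
\ell(z)=D(X\setminus\{0\};z)/D(X\setminus\{0\};0).
\]
Expansion along the last column and the Cauchy--Binet formula give
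\[
\E\bigl[n_0|\langle\phi,\ell\rangle|^2\bigr]
\le\sum_Y\Bigl|\sum_z\overline{\phi(z)}D(Y;z)\Bigr|^2
=\sum_{i=1}^N|\langle\phi,u_i\rangle|^2=\|K\phi\|^2 .
\]
By \eqref{:42}, the event that $n_0=1$ and $|\langle\phi_i,\ell\rangle|>1/2$ for some $i$ has probability at most $4/m$. On the rest of $\{n_0=1\}$ we have $|\langle\chi_i,\ell\rangle|\ge1/2$ for all $i$, since $\ell(0)=1$. Each $B_i$ then contains a site $z$ with $|\ell(z)|\ge a$. Given $X$, the probability that all these sites belong to $S$ is at most $(1-\delta)^m$.

For $z\in B$, consider the event
\[
\mathcal{G}_z=\{n_0=1,\ |\ell(z)|\ge a,\ z\notin S,\ 1-p<2\eta\}.
\]
On $\mathcal{G}_z$ the site $z$ is vacant. We keep $S$ fixed and move the particle from $0$ to $z$. This map is injective, multiplies probabilities by $|\ell(z)|^2\ge a^2$, and does not change $X\cap S$ or $p$. Its image lies in the event $\{n_0=0,\ 1-p<2\eta\}$, which has probability at most $2\eta$. Hence $\PP(\mathcal{G}_z)\le2\eta/a^2$. Altogether,
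\[
\PP(1-p<2\eta)\le2\eta+\frac4m+(1-\delta)^m+\frac{2\eta|B|}{a^2}.
\]
The infimum of the right-hand side over $m$ tends to zero as $\eta\downarrow0$.
\end{proof}

\section{Revealing the sites in random order and proof of Theorem \ref{l:23}}\label{s:5}

By \As{A.2}, there are $\delta\in(0,1)$ and probability measures $Q_*,Q_0',Q_1'$ such that $Q_i=\delta Q_*+(1-\delta)Q_i'$. The outcomes $O$ can thus be produced from the inspection in Section~\ref{s:1} by means of independent randomness. This operation does not increase the explained variance, so it is enough to treat the inspection. Put $T=\log(1/\delta)$ and $V=V(A)$.

Fix a finite $W\supset A$ and work in the finite model over $W$. We equip the sites of $W$ with independent Poisson clocks of rate one, and reveal $n_y$ when the clock at $y$ rings. At time $T$, each site of $W$ has been revealed with probability $1-\delta$. Let $\mathcal{F}_t$ be the information available at time $t$, and let $K(t)$ be the conditional kernel. This is a Markov chain with finitely many states. We suppress $t$ and write, for distinct $x,z\in E$,
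\begin{gather*}
c_{xz}=|K_{xz}|^2,\qquad v_x=K_{xx}(1-K_{xx})=\sum_{z\ne x}c_{xz},\\
\psi_x=(K_{xz})_{z\text{ opposite to }x},\qquad b_x=\|\psi_x\|^2 .
\end{gather*}
Then $b_x\le v_x\le1/4$, and $v_x=0$ at revealed sites. For $x\in W$, the initial value of $b_x$ is the number $w_x$ in \eqref{:25z}. We set $0/0=0$. Since $K(t)$ is a projection, every real function $g$ on $E$ satisfies
\begin{align}\label{:50a}
\Var\Bigl(\sum_xg_xn_x\Bigm|\mathcal{F}_t\Bigr)=\frac12\sum_{x\ne z}c_{xz}(g_x-g_z)^2 .
\end{align}
The expectation of \eqref{:50a} is at most its value at $t=0$. Taking $g=1_A$, we obtain the first of the bounds
\begin{align}\label{:50b}
\E\sum_xb_x\le2V,\qquad \PP(0<v_y<\eta)\le\vartheta(\eta)\qquad(y\in W,\ t\le T).
\end{align}
The second follows from Lemma~\ref{l:41}, because $v_y>0$ only if $y$ is unrevealed.

When $y$ is revealed, \eqref{:20} holds with $v'=0$ and $\xi=n_y-K_{yy}$. Given the past, $\xi$ has mean zero and variance $v_y$, and $|\xi|\le1$. The trace of $K$ over the sites opposite to $y$ changes by $-\xi b_y/v_y$, and the total trace is constant. Hence $\E[N_A\,|\,\mathcal{F}_t]$ jumps by $\pm\xi b_y/v_y$, and
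\begin{align}\label{:50c}
\LL_W:=\Var\bigl(\E[N_A\,|\,\mathcal{F}_T]\bigr)=\int_0^T\E\sum_{y\in W}\frac{b_y^2}{v_y}\,dt .
\end{align}
By martingale convergence, $\LL_W\to\LL(A)$ as $W\uparrow\Z^d$.

To estimate \eqref{:50c}, we show that little of the mass $\sum_x b_x$ lies on sites where $b_x/w_x$ is large. For $\lambda\ge1$ let
\begin{align}\label{:50d}
M_\lambda(t)=\E\sum_{x\in W}\bigl(\sqrt{b_x}-\sqrt{\lambda w_x}\bigr)_+^2 .
\end{align}
Then $M_\lambda(0)=0$ and $M_\lambda\le2V$. We call $x\in W$ \emph{heavy} at level $\lambda$ if $b_x>4\lambda w_x$, and \emph{light} otherwise. From \eqref{:50d} and \eqref{:50b},
\begin{align}\label{:50e}
\E\sum_{x\text{ heavy}}b_x\le4M_\lambda,\qquad
\E\sum_{x\text{ light},\ v_x<\eta}b_x\le8\lambda\vartheta(\eta)V .
\end{align}
Finally, let $D_W=\Var(\sum_{x\in W}\sqrt{w_x}\,n_x)$. The next lemma is the core of the argument.

\begin{lem}\label{l:51}
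Let $\lambda\ge1$ and $0<\epsilon,\eta\le1$ satisfy $16\lambda\vartheta(\eta)\le\epsilon$. Put $\lambda'=32\lambda/(\epsilon\eta)$. Then, for $t\le T$,
\begin{align}\label{:51}
\frac{d}{dt}M_{\lambda'}\le16M_\lambda+2\epsilon V+\frac{48\lambda}{\eta}D_W .
\end{align}
\end{lem}

\begin{proof}
Heavy and light refer to the level $\lambda$. Let $f_x(\psi)$ be the squared distance from $\psi$ to the ball of radius $\sqrt{\lambda'w_x}$ about the origin, so that $M_{\lambda'}=\E\sum_{x\in W}f_x(\psi_x)$. If $\psi^*$ is the point of the ball nearest to $\psi$, then $f_x(\psi+\Delta)\le\|\psi-\psi^*+\Delta\|^2$. Hence every random vector $\Delta$ of mean zero satisfies
\begin{align}\label{:51a}
\E f_x(\psi+\Delta)\le f_x(\psi)+\E\|\Delta\|^2 .
\end{align}
For $x,y\in W$, let $J_{xy}$ be the expected change of $f_x(\psi_x)$ when $y$ is revealed, given the present state. The derivative in \eqref{:51} equals $\E\sum_{x,y}J_{xy}$. We may assume $v_y>0$. Since $\psi_y$ becomes zero, $J_{yy}\le0$. Put
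\[
H=\sum_{x\text{ heavy}}b_x,\qquad H'=\sum_{y\in W,\ v_y<\eta}b_y .
\]

We first consider the pairs in which $x$ is opposite to $y$. By \eqref{:20}, the $y$-entry of $\psi_x$ is deleted, which does not increase $f_x$. Each other entry $K_{xz}$ receives the increment $\Delta_z=-\xi K_{xy}K_{yz}/v_y$. Since $\sum_{z\ne y}c_{yz}=v_y$, we see from \eqref{:51a} that
\[
J_{xy}\le c_{xy},\qquad \|\Delta\|^2\le c_{xy}/v_y\le b_x/v_y .
\]
The pairs with $x$ heavy contribute at most $H$, and those with $v_y<\eta$ contribute at most $H'$. For all other pairs, the new vector has norm at most
\[
\sqrt{b_x}\,(1+\eta^{-1/2})\le4\sqrt{\lambda w_x/\eta}\le\sqrt{\lambda'w_x},
\]
and hence $J_{xy}\le0$.

We next consider the pairs $x\ne y$ that lie on the same side. Now $\psi_x$ receives the increment $\Delta=-\xi K_{xy}\psi_y/v_y$. Since $c_{xy}\le v_y$,
\begin{align}\label{:51b}
J_{xy}\le c_{xy}b_y/v_y,\qquad \|\Delta\|^2\le b_y/v_y .
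\end{align}
The sum of the first bound over $x$ is at most $b_y$. Thus the pairs with $y$ heavy or $v_y<\eta$ contribute at most $H+H'$. The remaining pairs satisfy $b_y/v_y\le4\lambda w_y/\eta$, and we divide them into two classes.

Suppose that $w_y>2w_x$. Then $w_y\le12(\sqrt{w_y}-\sqrt{w_x})^2$. We apply \eqref{:50a} with $g=\sqrt w$ on $W$ and $g=0$ on $E\setminus W$. By \eqref{:51b}, the expected contribution of these pairs is at most $48\lambda D_W/\eta$.

Suppose that $w_y\le2w_x$. Then $b_y/v_y\le\epsilon\lambda'w_x/4$. If $b_x\le\lambda'w_x/4$, then $\psi_x+\Delta$ stays in the ball by \eqref{:51b}, and $J_{xy}=0$. If $b_x>\lambda'w_x/4$, then $J_{xy}\le\epsilon c_{xy}b_x$. These pairs therefore contribute at most $\epsilon\sum_xv_xb_x$, whose expectation is at most $\epsilon V/2$.

By \eqref{:50e}, $\E[2H+2H']\le16M_\lambda+16\lambda\vartheta(\eta)V\le16M_\lambda+\epsilon V$. Adding all the contributions gives \eqref{:51}.
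\end{proof}

Two deterministic error terms remain to be estimated. For the kernel \eqref{:11} and $z\ne0$, put $c(z)=|K_{z0}|^2$, and set $c(0)=0$. Then $\sum_zc(z)\le1/4$, and $\tau(r)=\sum_{|z|_1>r}c(z)$ tends to zero as $r\to\infty$.

\begin{lem}\label{l:52}
For each $r\in\N$,
\[
\lim_{W\uparrow\Z^d}D_W\le2\tau(r)V+r|\partial A|,\qquad
\sum_xw_x^2\le2\tau(r)V+(2r+1)^d|\partial A| .
\]
\end{lem}

\begin{proof}
We have $w_x=|\sum_zc(z)\{1_A(x)-1_A(x+z)\}|$. Hence $\|w(\cdot+e)-w\|_1\le|\partial A|$ for each unit lattice vector $e$, and so
\[
\|w(\cdot+z)-w\|_1\le\min\{|z|_1|\partial A|,\,4V\}.
\]
The variance of $\sum_x g_xn_x$ is a bounded quadratic form in $g\in\ell^2(\Z^d)$, and $\sqrt w\in\ell^2(\Z^d)$. Therefore
\[
\lim_{W\uparrow\Z^d}D_W=\frac12\sum_{x,z}c(z)\bigl(\sqrt{w_{x+z}}-\sqrt{w_x}\bigr)^2
\le\frac12\sum_zc(z)\|w(\cdot+z)-w\|_1 .
\]
Splitting the sum at $|z|_1=r$ gives the first bound. At most $(2r+1)^d|\partial A|$ sites lie within $\ell^1$-distance $r$ of an opposite site. At these sites $w_x\le1$, and at all other sites $w_x\le\tau(r)$. This gives the second bound.
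\end{proof}

\begin{proof}[Proof of Theorem~\ref{l:23}]
Let $0<\epsilon\le1$, and choose $j$ with $(16T)^j/j!\le\epsilon$. Put $\lambda_0=1$. For $i=0,\dots,j$, choose $\eta_i\in(0,1]$ with $16\lambda_i\vartheta(\eta_i)\le\epsilon$, and set $\lambda_{i+1}=32\lambda_i/(\epsilon\eta_i)$. None of these numbers depends on $A$ or $W$. Let $C_1=\max_{i\le j}48\lambda_i/\eta_i$. We start from $M_{\lambda_0}\le2V$ and integrate \eqref{:51} $j$ times. For $t\le T$ this gives
\begin{align}\label{:53a}
M_{\lambda_j}(t)\le2\epsilon V+Te^{16T}(2\epsilon V+C_1D_W).
\end{align}

In \eqref{:50c}, we use $b_y^2/v_y\le b_y$ if $y$ is heavy at level $\lambda_j$ or $v_y<\eta_j$. For all other $y$ we have $b_y^2/v_y\le16\lambda_j^2w_y^2/\eta_j$. By \eqref{:50e},
\begin{align}\label{:53b}
\LL_W\le T\Bigl\{4\sup_{t\le T}M_{\lambda_j}(t)+\epsilon V+\frac{16\lambda_j^2}{\eta_j}\sum_xw_x^2\Bigr\}.
\end{align}
We insert \eqref{:53a} into \eqref{:53b}, let $W\uparrow\Z^d$, and apply Lemma~\ref{l:52}. The result is
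\[
\LL(A)\le C_2\epsilon V+C_3\{\tau(r)V+(2r+1)^d|\partial A|\}.
\]
Here $C_2$ depends only on $T$, and $C_3$ depends only on $\epsilon$, $\Omega$ and $T$. We choose $r$ such that $C_3\tau(r)\le\epsilon$. Since $\epsilon$ is arbitrary, \eqref{:23} follows.
\end{proof}

\section{Proof of Theorems \ref{l:24} and \ref{l:25}}\label{s:6}

In both proofs we use only the outcomes in a finite set $W\supset A$, and we work in the finite model over $W$. The variance explained by these outcomes increases to $\LL(A)$, and $K_A^W$ converges boundedly to $K_A^O$. The theorems therefore follow on letting $W\uparrow\Z^d$. We keep the notation $c_{xy}$, $v_x$, $\psi_x$ and $b_x$ of Section~\ref{s:5}.

\begin{proof}[Proof of Theorem~\ref{l:24}]
Let $B=E\setminus A$, and let $\Gamma$ be the $A\times B$ block of a projection $K$ on $\ell^2(E)$. From $K^2=K$ we have
\[
K_A\Gamma=\Gamma(1-K_B),\qquad \Gamma\Gamma^*=K_A(1-K_A),\qquad \Gamma^*\Gamma=K_B(1-K_B).
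\]
Hence $K_A$ and $1-K_B$ have the same eigenvalues in $(0,1)$, with the same multiplicities. Since $F(0)=F(1)=0$,
\begin{align}\label{:61}
\tr F(K_A)=\tr F(1-K_B).
\end{align}

We apply \eqref{:20} at the sites of $W$ one after another. Let $\zeta_y$ be the increment of $\tr K_A$ at the step $y$. These are the martingale differences of the conditional mean of $N_A$, so $\sum_y\E\zeta_y^2\le\LL(A)$.

At the step $y$, put $P=K_A$ if $y\notin A$, and $P=1-K_B$ if $y\in A$. By \eqref{:61}, the quantity we follow is $\tr F(P)$ in either case. By \eqref{:20}, the increment $\Delta$ of $P$ is Hermitian, has rank at most one, and has conditional mean zero. Moreover $\tr\Delta=\zeta_y$. Thus the trace norm and the Hilbert--Schmidt norm of $\Delta$ both equal $|\zeta_y|$.

If $F$ is concave, then $P\mapsto\tr F(P)$ is concave, and \thetag{2} follows from Jensen's inequality at each step.

Now let $F\in C^2([0,1])$. In an eigenbasis of $P+s\Delta$, with eigenvalues $\mu_i$, the second derivative of $\tr F(P+s\Delta)$ in $s$ is
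\[
\sum_{i,j}\frac{F'(\mu_i)-F'(\mu_j)}{\mu_i-\mu_j}|\Delta_{ij}|^2,
\]
where the quotient means $F''(\mu_i)$ if $\mu_i=\mu_j$. Consequently
\[
\bigl|\tr F(P+\Delta)-\tr F(P)-\tr F'(P)\Delta\bigr|\le\tfrac12\|F''\|_\infty\zeta_y^2 .
\]
The terms $\tr F'(P)\Delta$ are martingale differences bounded by $\|F'\|_\infty|\zeta_y|$. Their sum thus has $L^2$-norm at most $\|F'\|_\infty\sqrt{\LL(A)}$. Summing over the steps proves \thetag{1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{l:25}]
We use the clocks of Section~\ref{s:5} with a different rule. At each ring at $y$, we receive a report of $n_y$ that is wrong with probability $1/3$, independently of everything else. At time $T$ we take a majority vote at each site, and break ties by a fair coin. The vote is wrong with a probability $\beta$ that does not depend on $n_y$ and tends to zero as $T\to\infty$. Choose $T=T(\kappa)$ such that $\beta<1/(1+\kappa)$. Then
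\[
R_i=\{(1-\beta)Q_i-\beta Q_{1-i}\}/(1-2\beta)\qquad(i=0,1)
\]
are probability measures, and $Q_i=(1-\beta)R_i+\beta R_{1-i}$. The outcomes in $W$ can therefore be produced from the reports, and it is enough to bound the variance explained by the reports.

For a single report, $q_1/q_0\in\{2,1/2\}$. In \eqref{:20} we thus have $|\xi|\le v$ and $v'\le2v$. As in \eqref{:50c}, the explained variance is at most $\int_0^T\E\sum_{y\in W}b_y^2\,dt$. For $\Delta$ of mean zero, expansion of the fourth power gives
\begin{align}\label{:62}
\E\|\psi+\Delta\|^4\le\|\psi\|^4+8\|\psi\|^2\E\|\Delta\|^2+3\E\|\Delta\|^4 .
\end{align}

Consider a report at $y$, and let $C$ denote absolute constants. The number $b_y^2$ increases by at most $3b_y^2$. If $x\ne y$ lies on the same side as $y$, the increment of $\psi_x$ satisfies $\|\Delta\|^2\le c_{xy}b_y$. By \eqref{:62}, the expected increase of $b_x^2$ is at most $Cc_{xy}(b_x^2+b_y^2)$. If $x$ is opposite to $y$, the new $y$-entry of $\psi_x$ has squared modulus at most $2c_{xy}$. The other entries receive an increment of mean zero with $\|\Delta\|^2\le c_{xy}\le b_x$. By \eqref{:62}, the expected increase of $b_x^2$ is at most $Cc_{xy}b_x$.

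Summing over $x,y\in W$, we obtain
\[
\frac{d}{dt}\E\sum_{x\in W}b_x^2\le C\,\E\sum_{x\in W}b_x^2 .
\]
The explained variance is therefore at most $Te^{CT}\sum_xw_x^2$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{l:31}}\label{s:7}

We write $A=A_L$. The letters $c$ and $C$ denote positive constants independent of $L$.

\begin{proof}[Proof of Lemma~\ref{l:31} \thetag{1}]
We have $V(A)=\sum_zc(z)\,|\{x\in A;\,x+z\notin A\}|$. Each progression $x+\Z z$ that meets $A$ has a last point in $A$, and has at most $1+CL/|z|$ points in $A$. Since $|A|\ge cL^d$, it follows that
\begin{align}\label{:71}
V(A)\ge cL^{d-1}\sum_zc(z)\min\{|z|,L\}.
\end{align}

By \As{A.1}, $\sum_zc(z)=|\Omega|(1-|\Omega|)>0$. We can thus choose a unit lattice vector $e$ such that
\[
s(t)=\sum_zc(z)\{1-\cos(te\cdot z)\}=\tfrac12|\Omega\,\triangle\,(\Omega+te)|
\]
does not vanish identically. The second equality is Parseval's identity, and it shows that the continuous function $s$ is subadditive. Take $t_0>0$ with $s(t_0)>0$. For small $t>0$,
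\[
\lfloor t_0/t\rfloor s(t)\ge s(\lfloor t_0/t\rfloor t)\ge s(t_0)/2 ,
\]
so $s(t)\ge ct$. Taking $t=1/R$, we obtain
\[
\sum_zc(z)\,R\min\{|z|^2/R^2,1\}\ge c
\]
for all large $R$. The sum of $R\min\{|z|^2/R^2,1\}$ over the powers of two $R\le L$ is at most $4\min\{|z|,L\}$. The sum in \eqref{:71} is therefore at least $c\log L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:31} \thetag{2}]
For a compact operator $P$, let $\mathcal{N}(P)$ be the sum of the $2\gamma$-th powers of its singular values. Since $2\gamma\le1$, we have $\mathcal{N}(P+P')\le\mathcal{N}(P)+\mathcal{N}(P')$ \cite{M}. The quantity to be estimated is $\mathcal{N}(1_AK1_{A^c})$.

Let $U$ be a cube of $R^d$ lattice points, and let $B$ be one of the cubes of side $2\pi/R$ in \As{A.3}. Consider the operator from $L^2(B)$ to $\ell^2(U)$ with kernel $e^{\mathrm{i}k\cdot x}$. After multiplication by unitary operators, we may assume that both cubes have a corner at the origin. The Taylor series of the kernel then expresses this operator as a sum of rank-one operators, indexed by multi-indices $m$, with norms at most $(2\pi)^{|m|}/m!$. Its value of $\mathcal{N}$ is therefore bounded uniformly in $R$. It follows that the convolution operator $P_\sigma$ with symbol $\sigma$ satisfies
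\begin{align}\label{:72}
\mathcal{N}(1_UP_\sigma)\le C\sum_B\sup_B|\sigma|^{2\gamma}.
\end{align}

Take a smooth function $\chi$ with compact support in the open unit ball of $\R^d$ and with $\chi(0)=1$. Put $K^{(R)}_{xy}=\chi((x-y)/R)K_{xy}$. The symbol of $K^{(R)}$ is the convolution of $1_\Omega$ with a function of integral one. By Poisson summation, this function is bounded by $C_\nu R^d(1+R|k|)^{-\nu}$ for every $\nu$. Hence the symbols of $K-K^{(R)}$ and $K^{(2R)}-K^{(R)}$ are bounded by
\[
C_\nu\{1+R\operatorname{dist}(k,\partial\Omega)\}^{-\nu}
\]
for every $\nu$. We take $2\gamma\nu>d$. By \eqref{:72} and \As{A.3}, each of these two operators $P$ satisfies
\begin{align}\label{:73}
\mathcal{N}(1_UP)\le CR^{d-1}.
\end{align}

Let $2^J\le L<2^{J+1}$, and write
\[
K=K^{(1)}+\sum_{j=0}^{J-1}\{K^{(2^{j+1})}-K^{(2^j)}\}+\{K-K^{(2^J)}\}.
\]
The first term is diagonal and does not contribute to $1_AK1_{A^c}$. For $R=2^j$, the non-zero rows of $1_A\{K^{(2R)}-K^{(R)}\}1_{A^c}$ lie within distance $2R$ of the boundary of $L\Lambda$. They are covered by $C(L/R)^{d-1}$ disjoint cubes of side $R$. By \eqref{:73}, this term contributes at most $CL^{d-1}$. The same bound holds for the last term, since $A$ is covered by $C$ cubes of side $2^J$. Summing the $J+1$ contributions proves the lemma.
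\end{proof}

\end{document}
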